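\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage{amsfonts}

\title[Closed nodal lines for the Robin Laplacian]{An elementary proof that the second Robin eigenfunction can have a closed nodal line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand*{\subsubset}{\subset\joinrel\subset}

\begin{document}

\begin{abstract}
Kennedy proved that, for any prescribed area and any positive boundary parameter, there is a planar domain on which the second Robin eigenfunction has a nodal domain lying away from the boundary. We give a short, self-contained proof on an explicit domain, a wheel with many spokes. Three test functions in the min-max principle replace the estimates on the size of nodal sets used previously. The same wheel also serves for all larger parameters and for the Dirichlet problem.
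\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

On a bounded Lipschitz domain $\Omega\subset\R^2$ (domains are open and connected), consider the Robin problem
\begin{equation}
\label{eq:robin}
	\begin{aligned}
	-\Delta u &= \mu u \quad\quad &&\text{in $\Omega$},\\
	\frac{\partial u}{\partial\nu}+\beta u &= 0 &&\text{on $\partial\Omega$},
	\end{aligned}
\end{equation}
where $\nu$ is the outer unit normal and $\beta\in(0,\infty]$. The value $\beta=\infty$ stands for the Dirichlet condition. We write $\mu_j=\mu_j(\Omega,\beta)$, $j\geq1$, for the eigenvalues, counted with multiplicity, and $\lambda_j(U)$ for the Dirichlet eigenvalues of a bounded open set $U$. Our subject is whether an eigenfunction $\psi$ belonging to $\mu_2$ can satisfy
\begin{equation}
\label{eq:property}
	\{x\in\Omega:\psi(x)\leq0\}\subsubset\Omega,
\end{equation}
that is, whether its nodal line and one of its nodal domains can lie in a compact subset of $\Omega$.

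For the Dirichlet problem, Payne \cite{payne:67} conjectured that the second nodal line is never closed. This was confirmed for convex domains by Melas \cite{melas:92} and Alessandrini \cite{alessandrini:94}, and a recent preprint of Chen, Long and Zhang \cite{chen:26} treats all simply connected domains. The first counterexample is due to M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and Nadirashvili \cite{hoffmann:97}, who joined a disc to an annulus through many small openings. Fournais \cite{fournais:01} extended it to higher dimensions, and Dahne, G\'omez-Serrano and Hou \cite{dahne:21} gave a computer-assisted example with six holes. Freitas and Leylekian have obtained closed nodal lines with a single hole, for Dirichlet \cite{freitas:25} and for Neumann \cite{freitas:26} conditions. Their nodal lines surround the hole, so \eqref{eq:property} does not hold in those examples.

For $0<\beta<\infty$, Kennedy \cite[Theorem~1.1]{kennedy:11} showed that \eqref{eq:property} can occur, with $\mu_2$ simple, whatever the values of $\beta$ and of the area. We give a simpler proof of his theorem, in a slightly stronger form. In polar coordinates, our domains are the wheels
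\begin{equation}
\label{eq:wheel}
	\Omega_n:=\{r<1\}\cup\{2<r<3\}\cup\{0<r<4,\ \cos n\theta>0\},
\end{equation}
made of a hub, a rim, and $n$ spokes which protrude beyond the rim.

\begin{theorem}
\label{th:main}
Let $M>0$ and $\beta_0\in(0,\infty)$. The set $\Omega=\sqrt{M/(11\pi)}\,\Omega_n$ is a bounded Lipschitz domain of area $M$. If $n$ is sufficiently large, then for every $\beta\in[\beta_0,\infty]$ the eigenvalue $\mu_2(\Omega,\beta)$ is simple and has an eigenfunction $\psi$ satisfying \eqref{eq:property}.
\end{theorem}

\begin{remark}
\label{rem:various}
(i) Taking $\beta=\beta_0$ gives Kennedy's theorem. Taking $\beta=\infty$ gives a counterexample to Payne's conjecture. No earlier counterexample is used in the proof.

(ii) The number of spokes has to depend on $\beta_0$: on a fixed domain, \eqref{eq:property} fails for all small $\beta$ (see the proof of \cite[Proposition~1.3]{kennedy:11}).

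(iii) As in \cite{kennedy:11}, the nodal line approaches a circle; see Remark~\ref{rem:location}.
\end{remark}

Theorem~\ref{th:main} will be deduced from the following criterion. It reduces the problem to two inequalities between eigenvalues, so that we never need to follow the nodal line through a perturbation of the domain. Here $B_r$ is the open disc of radius $r$ about the origin.

\begin{theorem}
\label{th:criterion}
Given $0<a<b<1$ and $\gamma>0$, there is $n_0=n_0(a,b,\gamma)$ with the following property. Let $\beta\in(0,\infty]$, and let $\Omega\supset B_1$ be a bounded Lipschitz domain, invariant under rotation through $2\pi/n$ about the origin for some $n\geq n_0$. If
\begin{equation}
\label{eq:hyp}
	\mu_2\geq\lambda_1(B_a)\qquad\text{and}\qquad\mu_3-\mu_2\geq\gamma,
\end{equation}
then $\mu_2$ is simple and has an eigenfunction $\psi$ with $\{x\in\Omega:\psi(x)\leq0\}\subset B_b$.
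\end{theorem}

Several of our ideas are inherited. The disc and annulus, symmetrically connected and with the first eigenvalue of the annulus between the first two of the disc, come from \cite{hoffmann:97}. The principle that a rapidly oscillating boundary turns a Robin condition into a Dirichlet one is found in Dancer and Daners \cite{dancer:97}, and was applied to this problem in \cite{kennedy:11}. From \cite{kennedy:11} we also take the plan of combining the symmetry with a bound on the growth of $\psi$ in the central disc. Such a bound is needed because $\psi$ concentrates on the annulus, so its limit says nothing about its sign in the disc.

The simplification lies in how this plan is carried out. In \cite{kennedy:11} the growth bound is derived from convergence of eigenfunctions, the Robin Faber--Krahn inequality and a weak Harnack inequality. It is then converted into a bound on the length of the nodal line, using Kukavica's quantitative unique continuation and the nodal set estimate of Hardt and Simon. The domains depend on two parameters and require two perturbation theorems from \cite{dancer:97}. We use none of these results. Our growth bound, Lemma~\ref{lemma:growth}, comes directly from the gap $\mu_3-\mu_2$: if $\psi$ grew too quickly, its positive and negative parts could both be cut off from $B_a$ at little cost, leaving room in $B_a$ for a third test function. Symmetry then makes $\psi$ uniformly close to a Bessel function, whose sign is known. The eigenvalues of the wheel are controlled by two one-dimensional inequalities.

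Section~\ref{sec:prelim} records some standard facts. In Section~\ref{sec:domain} we verify \eqref{eq:hyp} for the wheels and deduce Theorem~\ref{th:main}. Section~\ref{sec:criterion} contains the proof of Theorem~\ref{th:criterion}.

\section{Elementary properties of eigenfunctions}
\label{sec:prelim}

All functions are real, $u^\pm:=\max\{\pm u,0\}$, and $\sigma$ denotes arc length. For $\beta<\infty$, problem \eqref{eq:robin} is defined by the form
\begin{displaymath}
	Q(u,v):=\int_\Omega\nabla u\cdot\nabla v\,dx+\beta\int_{\partial\Omega}uv\,d\sigma
\end{displaymath}
on $V:=H^1(\Omega)$. For $\beta=\infty$ we take $V:=H^1_0(\Omega)$ and omit the boundary term. Eigenfunctions are real analytic in $\Omega$, so they cannot vanish on a non-empty open set. With $Q(u):=Q(u,u)$, the min-max principle reads
\begin{displaymath}
	\mu_j=\min_{\substack{L\subset V\\ \dim L=j}}\ \max_{0\neq u\in L}\frac{Q(u)}{\|u\|_{L^2(\Omega)}^2}.
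\end{displaymath}
In particular, if $0<\beta_0\leq\beta\leq\infty$ and $U\subset\Omega$ is open and non-empty, then
\begin{equation}
\label{eq:monotone}
	\mu_j(\Omega,\beta_0)\leq\mu_j(\Omega,\beta)\leq\lambda_j(U).
\end{equation}

The first part of the next lemma is the idea behind Courant's nodal domain theorem \cite[Chapter~VI, \S6]{courant:53}, and the second is the usual localisation identity.

\begin{lemma}
\label{lemma:test}
\textup{(i)} If $u_1,u_2,u_3\in V\setminus\{0\}$ and $u_iu_j=0$ almost everywhere for $i\neq j$, then $Q(u_i)\geq\mu_3\|u_i\|_{L^2(\Omega)}^2$ for at least one $i$.

\textup{(ii)} Let $\psi$ be an eigenfunction for $\mu_2$, let $v$ be $\psi^+$ or $\psi^-$, and let $\chi:\R^2\to\R$ be Lipschitz. Then $\chi v\in V$ and
\begin{displaymath}
	Q(\chi v)=\mu_2\int_\Omega\chi^2v^2\,dx+\int_\Omega|\nabla\chi|^2v^2\,dx.
\end{displaymath}
\end{lemma}

\begin{proof}
(i) We have $\nabla u_i=0$ almost everywhere on $\{u_i=0\}$, and the trace of $u_iu_j$ is the product of the traces. Hence the $u_i$ are orthogonal both in $L^2(\Omega)$ and for $Q$. Apply the min-max principle to their span.

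(ii) Testing the equation for $\psi$ with $\pm\chi^2v\in V$ gives $Q(v,\chi^2v)=\mu_2\int_\Omega\chi^2v^2\,dx$. Now use $|\nabla(\chi v)|^2=\nabla v\cdot\nabla(\chi^2v)+|\nabla\chi|^2v^2$.
\end{proof}

The Bessel function $J_0$ satisfies $|J_0|\leq J_0(0)=1$ and is negative between its first two positive zeros, $j_{0,1}=2.404\ldots$ and $j_{0,2}=5.520\ldots$. We also recall that $\lambda_1(B_r)=j_{0,1}^2/r^2$ and $\lambda_2(B_r)=j_{1,1}^2/r^2$, where $j_{1,1}=3.831\ldots$.

\begin{lemma}
\label{lemma:disc}
Let $k>0$, and let $\psi\in C^2(B_1)\cap L^1(B_1)$ solve $\Delta\psi+k^2\psi=0$. Then for $0<r<1$,
\begin{align}
	\frac1{2\pi}\int_0^{2\pi}\psi(r,\theta)\,d\theta&=\psi(0)J_0(kr),\label{eq:mean}\\
	\max_{\overline B_r}|\nabla\psi|&\leq\frac{Ce^k}{(1-r)^3}\int_{B_1}|\psi|\,dx,\label{eq:gradient}
\end{align}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:mean} solves $f''+f'/r+k^2f=0$ and tends to $\psi(0)$ as $r\to0$. The only such solution is $\psi(0)J_0(kr)$.

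The function $h(x,t):=e^{kt}\psi(x)$ is harmonic in $B_1\times\R$. A harmonic function on a ball $\mathcal B\subset\R^3$ with centre $p$ and radius $\rho$ satisfies $|\nabla h(p)|\leq C\rho^{-4}\|h\|_{L^1(\mathcal B)}$, by the mean value property \cite[Section~2.2, Theorem~7]{evans:10}. Taking $p=(x,0)$ with $|x|\leq r$ and $\rho=1-r$ gives \eqref{eq:gradient}.
\end{proof}

\section{The wheel and proof of Theorem~\ref{th:main}}
\label{sec:domain}

Let $A:=\{2<r<3\}$ and $D:=B_1\cup A$. The set of angles $E_n:=\{\theta:\cos n\theta>0\}$ consists of $n$ equally spaced arcs of length $\pi/n$. With $I:=(1,2)\cup(3,4)$, the wheel \eqref{eq:wheel} is the disjoint union of $D$ and the two sets
\begin{displaymath}
	S_n:=\{r\in I,\ \theta\in E_n\},\qquad
	\Gamma_n:=\{r\in\{1,2,3\},\ \theta\in E_n\}\subset\partial D.
\end{displaymath}
It is open, connected and invariant under rotation through $2\pi/n$. Its boundary consists of $n+1$ disjoint Jordan curves, made of circular arcs and radial segments meeting at right angles, and is therefore Lipschitz. Its area is $|D|+|S_n|=6\pi+5\pi=11\pi$ for every $n$.

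We shall show that the eigenvalues of $\Omega_n$ tend to the Dirichlet eigenvalues of $D$, so we begin with the latter.

\begin{lemma}
\label{lemma:base}
We have $\lambda_1(B_{4/5})<\lambda_1(A)=\lambda_2(D)<\lambda_3(D)$.
\end{lemma}

\begin{proof}
The eigenvalue $\lambda_1(A)$ is simple, with a radial eigenfunction. The substitution $u=r^{-1/2}w(r)$ identifies it with the first Dirichlet eigenvalue of $-w''-w/(4r^2)$ on $(2,3)$, so $\pi^2-\frac1{16}\leq\lambda_1(A)\leq\pi^2$. Thus
\begin{displaymath}
	\lambda_1(B_1)<\lambda_1(B_{4/5})<9.1<\lambda_1(A)<14<\lambda_2(B_1).
\end{displaymath}
The claim follows, since the spectrum of $D$ is the union of those of $B_1$ and $A$.
\end{proof}

The Robin term along the sides of the spokes forces functions of bounded energy to be small on the spokes.

\begin{lemma}
\label{lemma:spokes}
Let $\beta\in(0,\infty)$. There is $C=C(\beta)$ such that, for all $n\geq1$ and $u\in H^1(\Omega_n)$,
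\begin{equation}
\label{eq:spokes}
	\int_{S_n}u^2\,dx\leq\frac Cn\,Q(u),\qquad
	\int_{\Gamma_n}u^2\,d\sigma\leq\frac C{\sqrt n}\,Q(u),
\end{equation}
where $Q$ is the Robin form of $\Omega_n$.
\end{lemma}

\begin{proof}
By density we may assume $u\in C^1(\overline\Omega_n)$. Let $(\theta_0,\theta_0+\pi/n)$ be one of the arcs of $E_n$. For $r\in I$, the fundamental theorem of calculus and the Cauchy--Schwarz inequality give
\begin{displaymath}
	\int_{\theta_0}^{\theta_0+\pi/n}u(r,\theta)^2\,d\theta
	\leq\frac{2\pi}n\,u(r,\theta_0)^2
	+\frac{2\pi^2}{n^2}\int_{\theta_0}^{\theta_0+\pi/n}|\partial_\theta u(r,\theta)|^2\,d\theta.
\end{displaymath}
The segments $\{r\in I,\ \theta=\theta_0\}$ lie in $\partial\Omega_n$, and on $S_n$ we have $1<r<4$ and $|\partial_\theta u|\leq4|\nabla u|$. Integrating over $r\in I$ and summing over the arcs yields the first inequality.

On an interval of length one, every $C^1$ function satisfies $\max f^2\leq\int(f^2+2|ff'|)$. Apply this to $u(\cdot,\theta)$ on $[1,2]$ and on $[3,4]$, and integrate over $\theta\in E_n$. This gives
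\begin{displaymath}
	\int_{\Gamma_n}u^2\,d\sigma\leq C\bigl(\|u\|_{L^2(S_n)}^2+\|u\|_{L^2(S_n)}\|\nabla u\|_{L^2(S_n)}\bigr),
\end{displaymath}
so the second inequality follows from the first.
\end{proof}

\begin{lemma}
\label{lemma:convergence}
For each $\beta\in(0,\infty)$ and $j\geq1$, we have $\mu_j(\Omega_n,\beta)\to\lambda_j(D)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:monotone}, $\mu_j(\Omega_n,\beta)\leq\lambda_j(D)$. Pass to a subsequence along which $\mu_j(\Omega_n,\beta)$ tends to its lower limit $\ell$. We must show that $\lambda_j(D)\leq\ell$.

Let $u_{1,n},\ldots,u_{j,n}$ be orthonormal eigenfunctions for the first $j$ eigenvalues of $\Omega_n$. Then $Q(u_{i,n})\leq\lambda_j(D)$, so their restrictions to $D$ are bounded in $H^1(D)$. The embedding of $H^1(D)$ in $L^2(D)$ and the trace map into $L^2(\partial D)$ are compact. Along a further subsequence, therefore, $u_{i,n}\to v_i$ weakly in $H^1(D)$, and strongly in $L^2(D)$ and $L^2(\partial D)$. By the first inequality in \eqref{eq:spokes}, the $v_i$ are orthonormal in $L^2(D)$.

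On each circle of $\partial D$, the indicator function of $\Gamma_n$ has period $2\pi/n$ in $\theta$ and mean $1/2$. Hence it converges weakly$^*$ to $1/2$ in $L^\infty(\partial D)$. Since $u_{i,n}^2\to v_i^2$ in $L^1(\partial D)$, the second inequality in \eqref{eq:spokes} gives
\begin{displaymath}
	\frac12\int_{\partial D}v_i^2\,d\sigma=\lim_{n\to\infty}\int_{\Gamma_n}u_{i,n}^2\,d\sigma=0.
\end{displaymath}
Thus $v_i\in H^1_0(D)$. For every unit vector $(c_1,\ldots,c_j)$, weak lower semicontinuity gives
\begin{displaymath}
	\int_D\Bigl|\nabla\sum_ic_iv_i\Bigr|^2dx\leq\liminf_{n\to\infty}Q\Bigl(\sum_ic_iu_{i,n}\Bigr)\leq\ell,
\end{displaymath}
and so $\lambda_j(D)\leq\ell$ by the min-max principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $t:=\sqrt{M/(11\pi)}$, so that $t\Omega_n$ is a bounded Lipschitz domain of area $M$. Dilation by $t$ takes the eigenfunctions on $\Omega_n$ with parameter $t\beta$ to those on $t\Omega_n$ with parameter $\beta$, and divides the eigenvalues by $t^2$. As $t$ does not depend on $n$, we may replace $\beta_0$ by $t\beta_0$ and assume $t=1$.

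By \eqref{eq:monotone} and Lemma~\ref{lemma:convergence} applied to $\beta_0$, we have $\mu_j(\Omega_n,\beta)\to\lambda_j(D)$ uniformly in $\beta\in[\beta_0,\infty]$, for $j=2,3$. Set
\begin{displaymath}
	a:=\frac45,\qquad b:=\frac9{10},\qquad\gamma:=\frac{\lambda_3(D)-\lambda_2(D)}2.
\end{displaymath}
By Lemma~\ref{lemma:base}, $\gamma>0$, and once $n$ is large enough \eqref{eq:hyp} holds on $\Omega_n$ for all $\beta\in[\beta_0,\infty]$. If also $n\geq n_0(a,b,\gamma)$, then Theorem~\ref{th:criterion} shows that $\mu_2(\Omega_n,\beta)$ is simple and has an eigenfunction with $\{\psi\leq0\}\subset B_{9/10}\subsubset\Omega_n$.
\end{proof}

\section{Proof of Theorem~\ref{th:criterion}}
\label{sec:criterion}

Let $\Omega$, $\beta$, $a$, $b$ and $\gamma$ be as in Theorem~\ref{th:criterion}, with $n_0$ still to be chosen. By \eqref{eq:monotone} and \eqref{eq:hyp},
\begin{displaymath}
	\mu_1\leq\lambda_1(B_1)<\lambda_1(B_a)\leq\mu_2<\mu_3,
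\end{displaymath}
so $\mu_2$ is simple. Let $\psi$ be a corresponding eigenfunction and put $k:=\sqrt{\mu_2}$. Since $\lambda_1(B_a)\leq\mu_2\leq\lambda_2(B_1)$, we have
\begin{equation}
\label{eq:k}
	j_{0,1}/a\leq k\leq j_{1,1}.
\end{equation}
The main step is the following growth bound, which makes no use of the symmetry.

\begin{lemma}
\label{lemma:growth}
With $m:=\max_{\overline B_b}|\psi|$, we have
\begin{displaymath}
	\int_{B_1}|\psi|\,dx\leq\pi m\Bigl(3+\frac2{(b-a)\sqrt\gamma}\Bigr).
\end{displaymath}
\end{lemma}

\begin{proof}
Let $\chi$ be the radial function equal to $0$ for $r\leq a$, equal to $1$ for $r\geq b$, and affine in $r$ in between. We claim that at least one of $v=\psi^+$ and $v=\psi^-$ satisfies
\begin{equation}
\label{eq:claim}
	Q(\chi v)\geq\mu_3\int_\Omega\chi^2v^2\,dx.
\end{equation}
This is trivial if $\chi\psi^+$ or $\chi\psi^-$ vanishes identically. Otherwise, apply Lemma~\ref{lemma:test}(i) to $\chi\psi^+$, $\chi\psi^-$ and the first Dirichlet eigenfunction of $B_a$, extended by zero. The last of these has Rayleigh quotient $\lambda_1(B_a)<\mu_3$, so one of the first two satisfies \eqref{eq:claim}.

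For this $v$, Lemma~\ref{lemma:test}(ii) and $\mu_3-\mu_2\geq\gamma$ give
\begin{displaymath}
	\gamma\int_\Omega\chi^2v^2\,dx\leq\int_\Omega|\nabla\chi|^2v^2\,dx\leq\frac{\pi m^2}{(b-a)^2}.
\end{displaymath}
By the Cauchy--Schwarz inequality,
\begin{displaymath}
	\int_{B_1}v\,dx\leq\int_{B_b}v\,dx+\int_{B_1}\chi v\,dx\leq\pi m+\frac{\pi m}{(b-a)\sqrt\gamma}.
\end{displaymath}
Finally, \eqref{eq:mean} gives $|\int_{B_1}\psi\,dx|\leq\pi|\psi(0)|\leq\pi m$. Since $|\psi|=2\psi^+-\psi=2\psi^-+\psi$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:criterion}]
Normalise $\psi$ so that $m=1$ and $\psi(0)\leq0$. By Lemma~\ref{lemma:growth}, \eqref{eq:gradient} and \eqref{eq:k}, we have $|\nabla\psi|\leq K$ on $\overline B_b$, where $K$ depends only on $a$, $b$ and $\gamma$.

As $\mu_2$ is simple, rotation through $2\pi/n$ takes $\psi$ to $\pm\psi$, so $\psi$ has period $4\pi/n$ in $\theta$. On each circle $\partial B_r$ with $r\leq b$, it therefore differs from its mean by at most $\varepsilon:=4\pi K/n$. By \eqref{eq:mean}, this says that
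\begin{displaymath}
	|\psi(x)-\psi(0)J_0(k|x|)|\leq\varepsilon\qquad\text{for }|x|\leq b.
\end{displaymath}
Evaluating at a point where $|\psi|=1$, we find $-1\leq\psi(0)\leq-1+\varepsilon$. Hence
\begin{equation}
\label{eq:bessel}
	|\psi(x)+J_0(k|x|)|\leq2\varepsilon=\frac{8\pi K}n\qquad\text{for }|x|\leq b.
\end{equation}
By \eqref{eq:k}, $kb$ lies in $[j_{0,1}b/a,\,j_{1,1}]$, a compact subset of $(j_{0,1},j_{0,2})$. So $J_0(kb)\leq-c$ for some $c=c(a,b)\in(0,1)$. Choose $n_0>8\pi K/c$. For $n\geq n_0$, \eqref{eq:bessel} gives
\begin{equation}
\label{eq:signs}
	\psi(0)<0\qquad\text{and}\qquad\psi>0\ \text{ on }\partial B_b.
\end{equation}

We finish with Courant's argument; a sign test of the same kind is used in \cite{dahne:21}. Choose $b'\in(0,b)$ such that $\psi>0$ for $b'\leq|x|\leq b$, and a Lipschitz function $\eta$ equal to $0$ on $B_{b'}$ and to $1$ outside $B_b$. The three functions
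\begin{displaymath}
	\psi^+,\qquad(1-\eta)\psi^-,\qquad\eta\psi^-
\end{displaymath}
have pairwise products zero. Since $\psi^-\nabla\eta=0$, Lemma~\ref{lemma:test}(ii) shows that each satisfies $Q(u)=\mu_2\|u\|_{L^2(\Omega)}^2$. The first two are non-zero by \eqref{eq:signs}. As $\mu_2<\mu_3$, Lemma~\ref{lemma:test}(i) forces $\eta\psi^-=0$.

Thus $\psi\geq0$ and $-\Delta\psi=\mu_2\psi\geq0$ in $\Omega\setminus\overline B_b$. If $\psi$ had a zero there, then by the strong minimum principle it would vanish on an open set, which is impossible. Together with \eqref{eq:signs}, this proves that $\psi>0$ on $\Omega\setminus B_b$.
\end{proof}

\begin{remark}
\label{rem:location}
On the wheels $\Omega_n$ we have $k^2\to\lambda_1(A)$, and the only zero of $r\mapsto J_0(\sqrt{\lambda_1(A)}\,r)$ in $[0,9/10]$ is $R:=j_{0,1}/\sqrt{\lambda_1(A)}\approx0.77$. By \eqref{eq:bessel}, any given neighbourhood of the circle $\partial B_R$ contains the whole nodal line for all sufficiently large $n$, uniformly in $\beta\in[\beta_0,\infty]$.
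\end{remark}

\end{document}
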